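\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\Mod}{Mod}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\begin{document}

\title{Complete Families of Smooth Curves over Rings of Integers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14H10, 11G30, 11G18, 14K10}
\keywords{complete subvariety, moduli of curves, everywhere good reduction, Kodaira fibration, Shimura curve}

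\begin{abstract}
We study complete families of smooth curves that stay smooth modulo every prime. We show that the largest relative dimension of a closed subscheme of $M_{3,n}$ that is proper and flat over $\Z$ is $1$ for $n=0$ and $2$ for every $n\ge 1$. Thus in genus $3$ the bound of Diaz and Looijenga is attained in all characteristics by a single family. Such relative surfaces exist in $M_{g,n}$ for all odd $g\ge 3$ and $n\ge1$. We also construct, in every fiber genus $g\ge 3$, a Kodaira fibration with everywhere good reduction whose monodromy is the full mapping class group.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}
A family of smooth curves over a projective variety, defined over a number field, spreads out over the ring of integers once finitely many primes are inverted. At the remaining primes some of its members may degenerate, and this need not be cured by extending the field or changing the model. For instance, Kodaira's complete family of genus $6$ \cite{Kod} and the complete family of genus $4$ of Gonz\'alez-D\'iez and Harvey \cite{GH} always acquire singular fibers in characteristic $2$ (see Section \ref{sec: two}).

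This paper asks how large a complete family can be when no prime may be discarded. Let $M_{g,n}$ be the coarse moduli scheme over $\Z$ of smooth $n$-pointed curves of genus $g$, and let $r(g,n)$ be the largest relative dimension of a closed subscheme of $M_{g,n}$ that is proper and flat over $\Z$. Our main construction is the following.

\begin{thm}\label{main theorem}
Let $g\ge 3$ be odd. There exist a number field $K$, an elliptic curve $E$ over $\OO_K$, a normal integral $\OO_K$-scheme $S$, and a proper flat family $C\to S$ of curves of genus $g$ such that:
\begin{enumerate}
\item The scheme $S$ is projective and flat over $\OO_K$, of relative dimension $1$.
\item Every geometric fiber of $C\to S$ is smooth and connected.
\item The family is non-isotrivial over $S_K$, and over $S_{\mathfrak p}$ for every prime $\mathfrak p$ of $\OO_K$.
\item There is a finite $S$-morphism $f\colon C\to E\times_{\OO_K}S$.
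\end{enumerate}
\end{thm}

Over a field, finding the largest dimension of a complete subvariety of $M_g$ is a problem of Harris \cite{Har}, which is open for every $g\ge4$; see \cite{GR} for a recent account. Diaz \cite{Diaz} in characteristic $0$ and Looijenga \cite{Loo} in general proved the upper bound $g-2$. Since the fibers of $M_{g,n}\to M_{g,1}$ are affine, this gives
\begin{equation}\label{eq: diaz}
r(g,0)\le g-2,\qquad r(g,n)\le g-1\quad (n\ge 1).
\end{equation}
In each positive characteristic, Choi \cite{Choi}, building on work of Zaal \cite{Zaal}, constructed complete surfaces in $M_{g,n}$ for all $g\ge3$ and $n\ge1$. His method rests on a semiampleness theorem of Keel \cite{Keel} that fails in characteristic $0$, and it does not provide lifts of these surfaces. In characteristic $0$, even the existence of a complete curve through each point of each fiber of $M_{g,n}\to M_g$ is a recent theorem of Chen, Gounelas and Ottem \cite{CGO}. Theorem \ref{main theorem} gives one surface that serves in all characteristics, and it determines $r(g,n)$ in genus $3$:

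\begin{cor}\label{main cor}
We have $r(3,0)=1$, and $r(3,n)=2$ for every $n\ge 1$. Moreover $r(g,n)\ge 2$ for every odd $g\ge3$ and every $n\ge 1$.
\end{cor}

\subsection{Kodaira fibrations}
A Kodaira fibration is a non-isotrivial family of smooth projective curves over a smooth projective curve. The base $S$ in Theorem \ref{main theorem} may have singular fibers, so the theorem leaves open whether a Kodaira fibration can have good reduction, base included, at every prime. A separate and simpler argument shows that it can, in every fiber genus in which Kodaira fibrations exist.

\begin{thm}\label{kod theorem}
Let $g\ge3$. There exist a number field $K\subset \C$, a smooth projective curve $B$ over $\OO_K$ with geometrically connected fibers, and a smooth proper family $C\to B$ of curves of genus $g$ such that:
\begin{enumerate}
\item For every prime $\mathfrak p$ of $\OO_K$, the reduction $C_{\mathfrak p}\to B_{\mathfrak p}$ is a Kodaira fibration.
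\item The monodromy homomorphism from $\pi_1(B(\C))$ to the mapping class group $\Mod_g$ is surjective.
\end{enumerate}
\end{thm}

The proof combines the classical slicing of the Satake compactification with Rumely's theorem on integral points. This way of obtaining Bertini theorems over rings of integers is known; see Autissier \cite{Aut}. If one does not ask for a smooth base, the inequality $r(g,0)\ge1$ also follows quickly from the results on hypersurfaces in \cite{GLL, CMPT}. The additional point in Theorem \ref{kod theorem} is the treatment of automorphisms, in particular of the hyperelliptic involution in genus $3$ and characteristic $2$.

\subsection{Ideas from the proof of Theorem \ref{main theorem}}
Slicing the Satake compactification does not produce the map $f$, and $f$ is what lets us move $n$ points without collisions: following the idea of \cite{GH}, we prescribe the differences of their images in $E$. We therefore start from the Jacobian. We glue a constant elliptic curve $E$ to a family $A$ of abelian surfaces along a finite subgroup, as Frey and Kani \cite{FK} do for two elliptic curves, and obtain principally polarized threefolds $J$. These are Jacobians of smooth curves exactly when they are indecomposable. Flapan \cite{Fla} uses this passage from a product to an isogenous indecomposable variety to study complex Kodaira fibrations with a constant elliptic factor. We use the same device, but none of the results of that paper.

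The work lies in excluding a decomposition of $J$ in every characteristic, including at supersingular points and at the primes dividing the degree of the gluing. An elliptic factor $F$ of a fiber of $J$ gives homomorphisms $u\colon F\to E$ and $v\colon F\to A$ of bounded degree. We take $A$ to have quaternionic multiplication. If $u$ and $v$ are both nonzero, the quaternions force the fiber of $E$ to have a small non-scalar endomorphism, and we choose $E$ so that this happens at no prime. A similar link between decomposable reduction and small endomorphisms was used by Goren and Lauter \cite{GL}. If $u$ or $v$ vanishes, we obtain an elliptic curve of small degree for a very large polarization, which is impossible; compare the use of large polarizations for K3 surfaces in \cite{BKPS, DM}. In characteristic $p$ this last argument loses the $p$-part of the gluing. We therefore glue at five primes of similar size, so that any four of them suffice.

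\subsection{Remaining cases}
We do not decide whether $r(g,n)\ge2$ for even $g$ and $n\ge2$, nor whether $r(g,0)\ge 2$ for some $g$. Section \ref{sec: two} shows that the usual passage from two-pointed to unpointed curves, by a double cover branched at the two points, cannot settle the second question.

\subsection{Organization}
Section \ref{sec: QM} contains two estimates for homomorphisms from elliptic curves to quaternionic abelian surfaces. In Section \ref{sec: E} we choose the elliptic curve $E$, and in Section \ref{sec: dec} we prove that the glued threefolds are everywhere indecomposable. Theorem \ref{main theorem} and Corollary \ref{main cor} are proved in Section \ref{sec: main}, and Theorem \ref{kod theorem} in Section \ref{sec: kod}. Section \ref{sec: two} treats double covers in characteristic $2$.

\section{Abelian Surfaces with Quaternionic Multiplication}\label{sec: QM}
For a homomorphism $h\colon X\to Y$ between principally polarized abelian varieties, or abelian schemes, we write
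\[h^\dagger=\lambda_X^{-1}\circ h^\vee\circ\lambda_Y\colon Y\to X,\]
and we extend this notation $\Q$-linearly. If $F$ is an elliptic curve over an algebraically closed field, then the elements of $\End(F)$ fixed by $\dagger$ are the integers. For every nonzero $h\colon F\to Y$ the integer $h^\dagger h$ is positive, and it equals $\deg h$ when $Y$ is an elliptic curve.

Let $D$ be the quaternion algebra over $\Q$ generated by $\mu$ and $\theta$ with
\[\mu^2=-6,\qquad \theta^2=2,\qquad \mu\theta=-\theta\mu.\]
It is an indefinite division algebra of discriminant $6$. Fix a maximal order $\OO\subset D$ containing $\mu$ and $\theta$. The positive involution $x\mapsto \mu^{-1}\bar x\mu$ of $D$ fixes $1$, $\theta$ and $\mu\theta$, and it sends $\mu$ to $-\mu$.

\begin{defn}
A \emph{QM surface} over a scheme is a principally polarized abelian scheme $A$ of relative dimension $2$, with a ring homomorphism $\OO\to\End(A)$ such that $x^\dagger=\mu^{-1}\bar x\mu$ for all $x\in\OO$.
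\end{defn}

\begin{example}\label{ex: shimura}
In characteristic $0$, QM surfaces with a sufficiently fine level structure are parametrized by a Shimura curve defined over a number field \cite[Chapter 43]{Voi}. The generic fiber of the universal family over one of its components is a non-isotrivial QM surface over a finitely generated field of transcendence degree $1$ over $\Q$.
\end{example}

Write $\Tr$ and $\Nm$ for the trace and norm of the real quadratic field $\Q(\theta)$. We fix the totally positive element
\[\beta=(5+2\theta)(5+\theta)(7+3\theta)(7+2\theta)(7+\theta)\in\Z[\theta]\]
and denote its conjugate by $\bar\beta$. Put
\[d=\Nm(\beta)=17\cdot23\cdot31\cdot41\cdot47,\qquad M=6d^2(\Tr\beta)^2.\]
The integer $d=23357167$ is squarefree and exceeds $2\cdot47^4=9759362$. Hence
\begin{equation}\label{eq: size}
d>2c^4\quad\text{whenever $c=1$ or $c$ is a prime factor of $d$.}
\end{equation}

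In the next two lemmas, $A$ is a QM surface and $F$ is an elliptic curve over an algebraically closed field of any characteristic.

\begin{lem}\label{lem: real}
For every nonzero homomorphism $v\colon F\to A$ we have
\[v^\dagger\beta v\ge\sqrt{d/2}\qquad\text{and}\qquad 0<v^\dagger v\le(\Tr\beta)\,v^\dagger\beta^{-1}v.\]
\end{lem}

\begin{proof}
The endomorphisms $a=v^\dagger v$ and $b=v^\dagger\theta v$ are fixed by $\dagger$, so they are integers. Setting $\kappa=(2a+b\theta)/4$, we have
\[v^\dagger xv=\Tr(x\kappa)\qquad\text{for all }x\in\Q(\theta).\]
For $x\neq0$ this gives $\Tr(x^2\kappa)=(xv)^\dagger(xv)>0$. Thus $\kappa$ is totally positive, and so $\Nm(\kappa)=(2a^2-b^2)/8\ge1/8$. By the inequality of arithmetic and geometric means,
\[v^\dagger\beta v=\Tr(\beta\kappa)\ge2\sqrt{\Nm(\beta\kappa)}\ge\sqrt{d/2}.\]
The second assertion is the inequality $\Tr\kappa\le\Tr(\beta)\Tr(\beta^{-1}\kappa)$, which holds because $\beta$ and $\beta^{-1}\kappa$ are totally positive.
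\end{proof}

\begin{lem}\label{lem: imaginary}
For every nonzero homomorphism $v\colon F\to A$, the endomorphism $\xi=v^\dagger\mu v$ of $F$ satisfies
\[\xi^\dagger=-\xi\qquad\text{and}\qquad 0<\deg\xi\le6(v^\dagger v)^2.\]
\end{lem}

\begin{proof}
The first equality follows from $\mu^\dagger=-\mu$. Put $a=v^\dagger v$. Since $\mu^\dagger\mu=6$, we have
\[0\le(a\mu v-v\xi)^\dagger(a\mu v-v\xi)=6a^3-a\,\xi^\dagger\xi,\]
which is the upper bound.

Suppose that $\xi=0$. Every $x\in D$ is the sum of an element fixed by $\dagger$ and a rational multiple of $\mu$, so $v^\dagger xv\in\Q$ for all $x\in D$. Hence $(x,y)\mapsto(xv)^\dagger(yv)$ is a symmetric $\Q$-valued bilinear form on $D$. It is positive definite because $D$ is a division algebra. Choose an orthogonal basis $x_1,\dots,x_4$ of $D$ lying in $\OO$, and let $h\colon F^4\to A$ have components $x_iv$. Then $h^\dagger h$ is a diagonal matrix of positive integers, so $h$ has finite kernel. This is impossible since $\dim A=2$.
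\end{proof}

\section{Elliptic Curves with No Small Endomorphisms}\label{sec: E}
We use Rumely's local-global principle in the following form.

\begin{thm}[\cite{Rum, MB}]\label{thm: rumely}
Let $K$ be a number field and let $U$ be an integral separated $\OO_K$-scheme of finite type. If $U\to\Spec\OO_K$ is surjective and has geometrically irreducible generic fiber, then $U(\OO_L)\ne\emptyset$ for some finite extension $L$ of $K$.
\end{thm}

\begin{defn}
An elliptic curve over a scheme is \emph{admissible} if none of its geometric fibers has an endomorphism $\varepsilon$ with $\varepsilon^2\in\{-1,-2,\dots,-M\}$.
\end{defn}

An admissible curve may have supersingular fibers. The condition only concerns endomorphisms of degree at most $M$.

\begin{lem}\label{lem: E}
For every $m\ge1$ there exist a number field $K$, an admissible elliptic curve $E$ over $\OO_K$, and an \'etale isogeny $E'\to E$ of degree $m$ over $\OO_K$.
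\end{lem}

\begin{proof}
Let $H(X)=\prod(X-j)$, where $j$ runs over the $j$-invariants of the finitely many complex elliptic curves that are not admissible. These have complex multiplication and are permuted by $\mathrm{Aut}(\C)$, so $H$ is a monic polynomial in $\Z[X]$. By Deuring's theorem \cite[Chapter 13, \S5]{Lang}, an elliptic curve in positive characteristic lifts to characteristic $0$ together with any given non-scalar endomorphism. Hence an elliptic curve $E$ over any scheme is admissible as soon as $H(j(E))$ is a unit.

Let $N=5m$. Elliptic curves $E$ with a closed immersion of group schemes $\boldsymbol\mu_N\hookrightarrow E$ have a fine moduli scheme $Y$, which is a smooth curve over $\Z$ with geometrically irreducible fibers \cite[\S\S8.2, 9.3]{DI}. Let $U\subset Y$ be the open subscheme on which $H(j)$ is invertible. An elliptic curve over $\overline{\mathbb F_p(t)}$ with $j$-invariant $t$ is ordinary, so it contains a copy of $\boldsymbol\mu_N$ and gives a point of $U$. Thus $U$ surjects onto $\Spec\Z$. By Theorem \ref{thm: rumely}, some $\OO_K$ carries an admissible elliptic curve $E$ containing $\boldsymbol\mu_m$. The dual of the isogeny $E\to E/\boldsymbol\mu_m$ has kernel $\Z/m\Z$, so it is \'etale.
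\end{proof}

\section{Polarized Isogenies and the Decomposable Locus}\label{sec: dec}
Let $E$ be an elliptic curve and let $A$ be a QM surface over an algebraically closed field of characteristic $0$. Since $\beta$ is totally positive and fixed by $\dagger$, the map $(d\lambda_E)\times(\lambda_A\beta)$ is a polarization of $E\times A$. Its kernel is $E[d]\times A[\beta]$. The group $A[\beta]$ has order $d^2$ and carries a nondegenerate alternating pairing. As $d$ is squarefree, there is an isomorphism $E[d]\to A[\beta]$ inverting the pairings. Its graph $\Gamma$ is maximal isotropic, so the polarization descends to a principal polarization on
\begin{equation}\label{eq: glue}
J=(E\times A)/\Gamma;
\end{equation}
see \cite[\S23]{Mum}. With respect to the principal polarization $\lambda_E\times\lambda_A$, the quotient map $\pi\colon E\times A\to J$ satisfies $\pi^\dagger\pi=d\times\beta$.

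Recall that a principally polarized abelian variety is \emph{decomposable} if it is a product of two nonzero principally polarized abelian varieties. The next proposition shows that $J$ has no decomposable specialization as long as $E$ stays admissible.

\begin{prop}\label{prop: indec}
Let $S$ be an integral noetherian scheme whose generic point has characteristic $0$. Let $E$ be an admissible elliptic curve, $A$ a QM surface, and $J$ a principally polarized abelian scheme over $S$. Let $\pi\colon E\times_SA\to J$ be an isogeny with $\pi^\dagger\pi=d\times\beta$ whose kernel, on the geometric generic fiber, is the graph of an isomorphism $E[d]\to A[\beta]$. Then every geometric fiber of $J$ is indecomposable.
\end{prop}

\begin{proof}
The finite flat group scheme $\ker\pi$ is killed by $d$. For a prime $\ell\mid d$, let $\Gamma_\ell$ be its $\ell$-primary part. Over the connected scheme $S[1/\ell]$, the projections
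\begin{equation}\label{eq: proj}
\Gamma_\ell\to E[\ell]\qquad\text{and}\qquad\Gamma_\ell\to A[\ell]
\end{equation}
are homomorphisms of finite \'etale group schemes. They are injective on the generic fiber, and hence on every fiber over $S[1/\ell]$.

We now pass to a geometric fiber, of characteristic $p\ge0$, and suppose that $J$ is decomposable there. Since $\dim J=3$, one of the factors is an elliptic curve $F$. Its inclusion $\varphi\colon F\to J$ satisfies $\varphi^\dagger\varphi=1$. Write $\pi^\dagger\varphi=(u,v)$ with $u\colon F\to E$ and $v\colon F\to A$. The identity $\pi(\pi^\dagger\pi)^{-1}\pi^\dagger=1$ in $\End(J)\otimes\Q$ gives
\begin{gather}
\frac{u^\dagger u}{d}+v^\dagger\beta^{-1}v=1,\label{eq: norm}\\
\pi\circ(u,\bar\beta v)=d\varphi.\label{eq: lift}
\end{gather}
In particular $u$ and $v$ are not both zero.

\emph{Suppose that $u\ne0$ and $v\ne0$.} Both terms on the left of \eqref{eq: norm} are then positive. So $\deg u<d$, and $v^\dagger v<\Tr\beta$ by Lemma \ref{lem: real}. Let $\xi$ be as in Lemma \ref{lem: imaginary} and put $\varepsilon=u\xi u^\dagger\in\End(E)$. Then $\varepsilon^\dagger=-\varepsilon$, so $\varepsilon^2=-\deg\varepsilon$. Moreover
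\[0<\deg\varepsilon=(\deg u)^2\deg\xi\le6d^2(\Tr\beta)^2=M.\]
This contradicts the admissibility of $E$.

\emph{Suppose that $u=0$ or $v=0$.} Let $c=p$ if $p$ is a prime factor of $d$, and let $c=1$ otherwise. For each prime $\ell$ dividing $d/c$, equation \eqref{eq: lift} shows that $(u,\bar\beta v)$ maps $F[\ell]$ into $\Gamma_\ell$. One of its two components is zero, so by the injectivity of \eqref{eq: proj} it kills $F[\ell]$. Since $d$ is squarefree, it kills $F[d/c]$. It is therefore divisible by $d/c$.

If $v=0$, write $u=(d/c)w$ with $w\colon F\to E$ nonzero. Then \eqref{eq: norm} gives
\[1=\frac{d}{c^2}\deg w\ge\frac{d}{c^2}.\]
If $u=0$, write $\bar\beta v=(d/c)w$ with $w\colon F\to A$ nonzero. Then $v=\beta w/c$, and \eqref{eq: norm} and Lemma \ref{lem: real} give
\[1=\frac{w^\dagger\beta w}{c^2}\ge\frac{\sqrt{d/2}}{c^2}.\]
Both inequalities contradict \eqref{eq: size}.
\end{proof}

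\section{Complete Families with a Constant Elliptic Factor}\label{sec: main}
We write $\M_{g,n}\subset\Mbar_{g,n}$ for the moduli stacks of smooth and stable curves over $\Z$, and $\lambda$ for the determinant of the Hodge bundle. We will use three standard facts.
\begin{enumerate}
\item[(a)] Over an algebraically closed field, a principally polarized abelian variety of dimension $2$ or $3$ is the Jacobian of a stable curve of compact type \cite{OU}. If the curve is singular, its Jacobian is decomposable.
\item[(b)] The stack $\Mbar_3\times\Mbar_2$ admits a finite surjective morphism from a projective $\Z$-scheme. Indeed, it has a finite cover by a scheme \cite[Th\'eor\`eme 16.6]{LMB}, and its coarse space is projective \cite{Knu}.
\item[(c)] Over a normal integral noetherian base, a homomorphism between the generic fibers of two semi-abelian schemes extends uniquely over the base \cite[Chapter I, Proposition 2.7]{FC}.
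\end{enumerate}

\begin{proof}[Proof of Theorem \ref{main theorem}]
Write $g=2m+1$, and let $E'\to E$ be given by Lemma \ref{lem: E}. Let $k$ be a finitely generated field of transcendence degree $1$ over $\Q$ that contains the number field of that lemma and carries a non-isotrivial QM surface $A_k$, as in Example \ref{ex: shimura}. We will freely replace $k$ by finite extensions. Thus we may assume that the isogeny $\pi\colon E_k\times A_k\to J_k$ of \eqref{eq: glue} is defined over $k$. By (a), we may also assume that $J_k$ and $A_k$ are the Jacobians of stable curves over $k$.

These two curves give a $k$-point of $\Mbar_3\times\Mbar_2$. We may assume that it lifts to the projective scheme in (b). Since $A_k$ is non-isotrivial, $k$ is finite over the residue field of the image point. Let $S$ be the normalization in $k$ of the closure of that point, and let $K$ be the algebraic closure of $\Q$ in $k$. Then $S$ is normal, integral, projective and flat over $\OO_K$ of relative dimension $1$. It carries stable curves $C_3$ and $C_2$ of genus $3$ and $2$. Their generalized Jacobians $J$ and $A$ are semi-abelian schemes extending $J_k$ and $A_k$. By (c), the action of $\OO$ on $A_k$ and the homomorphisms $\pi$ and $\pi^\dagger$ extend over $S$.

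In any geometric fiber of $A$, the rational character group of the toric part is a module over the division algebra $D$ and has dimension at most $2$ over $\Q$. It is therefore zero. So $A$ is an abelian scheme, and hence a QM surface over $S$. The identity $\pi^\dagger\pi=d\times\beta$ now shows that $\pi$ has finite kernel on every fiber. Hence every fiber of $J$ is an abelian threefold, and $\pi$ is an isogeny. Proposition \ref{prop: indec} shows that all geometric fibers of $J$ are indecomposable. Thus $C_3\to S$ is smooth.

Replace $S$ by the normalization of the closure in $C_3$ of a closed point of the generic fiber, and enlarge $K$ accordingly. Property (1) is preserved, and now $C_3\to S$ has a section. Let
\[f_3\colon C_3\to J\xrightarrow{\ q\ }E\times_{\OO_K}S\]
be the resulting Abel--Jacobi map followed by the first component $q$ of $\pi^\dagger$. On every fiber, $q$ is surjective and the curve generates its Jacobian. So $f_3$ is nonconstant on every fiber, and hence finite.

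Let $C\to C_3$ be the pullback of $E'\to E$ along $f_3$, and let $f$ be its composite with $f_3$. This cover is finite \'etale of degree $m$, so $C\to S$ is smooth and proper, and (4) holds. On the geometric generic fiber, $q$ is dual to the injection $\pi|_E$, so it has connected kernel. Therefore $f_3$ is surjective on fundamental groups there, and the geometric generic fiber of $C\to S$ is connected. It follows that all geometric fibers are connected. Their genus is $2m+1=g$, which proves (2).

Finally, the generic Jacobian of $C$ has the non-isotrivial isogeny factor $A_k$. So the family is non-isotrivial over $S_K$, and $\lambda$ has positive degree on $S_K$. By flatness $\lambda$ has the same degree on each $S_{\mathfrak p}$. This proves (3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{main cor}]
Let $C\to S$ and $f$ be as in Theorem \ref{main theorem}, and let $n\ge1$. After extending $K$, choose torsion sections $e_1=0,e_2,\dots,e_n$ of $E$ such that $e_2,\dots,e_n$ have pairwise coprime orders, each a product of two distinct primes. For $i\ne j$, the order of $e_i-e_j$ has at least two prime factors. Reduction modulo a prime above $p$ is injective on torsion of order prime to $p$. Hence the $e_i$ are pairwise disjoint over $\Spec\OO_K$.

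In the $n$-fold fiber product of $C$ over $S$, consider the closed subscheme
\[X=\{(x_1,\dots,x_n)\mid f(x_i)=f(x_1)+e_i\text{ for all }i\}.\]
The first projection $X\to C$ is finite and surjective, because $f$ is. At every point of $X$ the $x_i$ are distinct, because their images in $E$ are. So we have a morphism $X\to M_{g,n}$.

Let $Z$ be the image of an irreducible component of $X$ that dominates a component of $C$, with its reduced structure. Then $Z$ is closed in $M_{g,n}$ and proper over $\Z$. It is integral and dominates $\Spec\Z$, so it is flat. Its generic fiber has dimension $2$, since $S_K\to M_g$ is nonconstant and curves of genus $g$ have finite automorphism groups. Thus $r(g,n)\ge2$. In the same way the image of $S$ in $M_g$ gives $r(g,0)\ge1$. For $g=3$ the opposite inequalities are \eqref{eq: diaz}.
\end{proof}

\section{Kodaira Fibrations with Everywhere Good Reduction}\label{sec: kod}
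\subsection{A Bertini lemma over rings of integers}
We need a form of Bertini's theorem that tolerates some ramification of the map to projective space.

\begin{lem}\label{lem: bertini}
Let $K\subset\C$ be a number field, and let $\mathcal X$ be a smooth separated Deligne--Mumford stack of finite type over $\OO_K$ whose fibers are geometrically irreducible of dimension $r\ge2$. Let $X$ be an open subscheme of a closed subscheme $X^*\subset\PP^N_{\OO_K}$, and let $\phi\colon\mathcal X\to X$ be proper and quasi-finite. Assume that:
\begin{enumerate}
\item The fibers of $X^*\setminus X$ have dimension at most $r-2$.
\item The map $\phi$ is an open immersion on an open substack $V$ that meets every fiber.
\item On every fiber, the differential of $\mathcal X\to\PP^N$ has rank at least $r-1$ at each point.
\end{enumerate}
Then, after a finite extension of $K$, there is a closed substack $\mathcal B\subset\mathcal X$ that is smooth and proper over $\OO_K$ with geometrically connected fibers of dimension $1$, such that $\mathcal B\setminus V$ has finite fibers and $\pi_1((\mathcal B\cap V)(\C))\to\pi_1(V(\C))$ is surjective.
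\end{lem}

\begin{proof}
Let $T$ be the affine space over $\OO_K$ of $(r-1)$-tuples of linear forms on $\PP^N$. For $t\in T$, let $\mathcal B_t$ be their common zero locus in $\mathcal X$. The tuples with no common zero on $X^*\setminus X$ form an open subscheme of $T$, over which the family of the $\mathcal B_t$ is proper. Hence those for which, in addition, the $r-1$ differentials are independent along $\mathcal B_t$ and $\mathcal B_t\setminus V$ is finite form an open subscheme $U\subset T$.

We claim that $U$ meets every geometric fiber of $T$. A general tuple has no common zero on $X^*\setminus X$ and only finitely many on $\mathcal X\setminus V$, for dimension reasons. Let $x$ be a point at which the differential of $\phi$ has rank $\rho$. The tuples that vanish at $x$ and have dependent differentials there form a subset of codimension $(r-1)+(\rho-r+2)=\rho+1$. The points with $\rho=r$ form a set of dimension $r$. By (2) and (3), all other points have $\rho=r-1$ and form a set of dimension at most $r-1$. So a general tuple has independent differentials at all of its zeros, and the claim follows.

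The closure of a proper closed subset of $T_K$ contains no fiber of $T$. So Theorem \ref{thm: rumely} still applies after such a closure is removed from $U$, and the points of $U$ over the ring of all algebraic integers are Zariski dense in $T_\C$. By the Lefschetz theorem for quasi-projective varieties \cite[Part II, \S\S1.2, 5.1]{GM}, a general linear curve section of $V_\C$ is connected and its fundamental group surjects onto $\pi_1(V(\C))$. Choose an integral point $t$ of $U$ with this property, and set $\mathcal B=\mathcal B_t$. Its geometric generic fiber is connected. So are its other geometric fibers, since $\mathcal B$ is smooth and proper.
\end{proof}

\subsection{Curves with automorphisms}
Call an automorphism of a smooth curve of genus $g\ge3$ \emph{extra} if it is not the identity and, when $g=3$, not a hyperelliptic involution. The next lemma is well known; we include a proof valid in all characteristics.

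\begin{lem}\label{lem: aut}
The curves with an extra automorphism form a closed subset of $\M_g$, which has codimension at least $2$ in every fiber over $\Spec\Z$.
\end{lem}

\begin{proof}
The stack of pairs $(C,\sigma)$ with $\sigma\in\mathrm{Aut}(C)$ is finite and unramified over $\M_g$. Being the identity and acting as $-1$ on the Jacobian are open and closed conditions on it. This gives closedness.

In a geometric fiber, the tangent space to the stack of pairs at $(C,\sigma)$ is $H^1(C,T_C)^\sigma$. So it suffices to show that if $\sigma\ne1$ and $\sigma-1$ has rank at most $1$ on $H^1(C,T_C)=H^0(C,2K_C)^\vee$, then $\sigma$ is not extra. The bicanonical map is an embedding, so the rank is exactly $1$, and the lines joining $x$ to $\sigma x$ all pass through one point. For general $x,y\in C$, the four points $x,\sigma x,y,\sigma y$ therefore span at most a plane. By Riemann--Roch, $h^0(x+\sigma x+y+\sigma y-K_C)>0$. This forces $g=3$ and $x+\sigma x+y+\sigma y\sim K_C$. Fixing $y$, we see that the divisors $x+\sigma x$ are linearly equivalent to one another. So $\sigma$ is a hyperelliptic involution.
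\end{proof}

\begin{lem}\label{lem: rank}
Fix an embedding of the coarse space $M_3$ in $\PP^N_\Z$. Let $C$ be a hyperelliptic curve of genus $3$ with no extra automorphism over an algebraically closed field $k$. Then the differential of $\M_{3,k}\to\PP^N_k$ at $C$ has rank at least $5$.
\end{lem}

\begin{proof}
Let $W$ be the ring of Witt vectors of $k$, or $k$ itself in characteristic $0$. Let $R=W[[t_1,\dots,t_6]]$ be the universal deformation ring of $C$, with maximal ideal $\mathfrak m$. The hyperelliptic involution $\iota$ acts on $R$. Coarse spaces commute with flat base change, so $R^\iota$ is the completed local ring of $M_3\otimes W$ at $C$.

Let $I$ be the ideal generated by the elements $\iota z-z$ with $z\in\mathfrak m$. Then $R/I$ is the deformation ring of $(C,\iota)$. The involution acts nontrivially on $H^1(C,T_C)$, so $I$ contains a member $t$ of a system of coordinates of $R$ over $W$. On the other hand, $(C,\iota)$ lifts to $W$ by lifting a hyperelliptic equation, and hyperelliptic curves of genus $3$ have five moduli in characteristic $0$. Hence $\dim R/I\ge\dim R-1$. Since $R/(t)$ is a domain, $I=(t)$.

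Since $I$ is principal and $R$ is local, $I$ is generated by $\iota y-y$ for some $y\in\mathfrak m$. For $z\in\mathfrak m$ put $a=(\iota z-z)/(\iota y-y)\in R$. Then $a$ is invariant, and so is $z-ay$. Thus the invariant elements of $\mathfrak m$, together with $y$, span the six-dimensional cotangent space of $R\otimes_Wk$. The lemma follows.
\end{proof}

\subsection{Construction of the fibrations}
We apply Lemma \ref{lem: bertini} twice. The second application removes the stabilizers, in the manner of Kresch and Vistoli \cite{KV}.

\begin{proof}[Proof of Theorem \ref{kod theorem}]
The minimal compactification $A_g^*$ of the moduli space of principally polarized abelian varieties is projective over $\Z$. There is a morphism $\overline M_g\to A_g^*$ sending a stable curve to the Jacobian of its normalization, and a power of $\lambda$ is the pullback of an ample line bundle \cite[Chapter V, Theorem 2.3]{FC}. Let $\overline M_g\to X^*\to A_g^*$ be the Stein factorization. By the Torelli theorem, the fiber through a smooth curve is a single point. So $M_g$ is an open subscheme of the projective scheme $X^*$, by Zariski's main theorem, and its complement is the image of the boundary. In every characteristic, the image of the boundary divisor $\Delta_1$ has dimension $3g-5$, and the images of the other boundary divisors have dimension $3g-6$.

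Let $\mathcal X\subset\M_g$ be the open substack of curves with no extra automorphism, let $X\subset X^*$ be its coarse space, and let $V\subset\mathcal X$ be the locus of curves with trivial automorphism group. Note that $V=\mathcal X$ if $g\ge4$, and that $\mathcal X\setminus V$ is the hyperelliptic divisor if $g=3$. By Lemmas \ref{lem: aut} and \ref{lem: rank}, the hypotheses of Lemma \ref{lem: bertini} hold with $r=3g-3$. We obtain a smooth proper relative curve $\mathcal B\subset\M_g$ over some $\OO_K$. The composite
\[\pi_1((\mathcal B\cap V)(\C))\to\pi_1(V(\C))\to\Mod_g\]
is surjective, since $V_\C$ is a dense open substack of $\M_{g,\C}$.

Let $\mathcal C\to\mathcal B$ be the universal curve. It is a smooth proper stack of relative dimension $2$ over $\OO_K$. Its coarse space is finite over $\overline M_{g,1}$, hence projective. In each fiber, its points with nontrivial stabilizer are the Weierstrass points of finitely many hyperelliptic curves. So Lemma \ref{lem: bertini} applies to the complement of these points, with $\mathcal C|_{\mathcal B\cap V}$ in the role of $V$. After extending $K$, we obtain a scheme $B\subset\mathcal C$ that is a smooth projective curve over $\OO_K$ with geometrically connected fibers.

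Let $C\to B$ be the family given by $B\to\mathcal B\to\M_g$. The map $\mathcal C|_{\mathcal B\cap V}\to\mathcal B\cap V$ is smooth and proper with connected fibers, so it is surjective on fundamental groups over $\C$. Hence the monodromy of $C\to B$ is all of $\Mod_g$. In particular $\lambda$ has positive degree on $B_K$. It has the same degree on every $B_{\mathfrak p}$, so every reduction is non-isotrivial.
\end{proof}

\section{Double Covers in Characteristic Two}\label{sec: two}
We end with the obstruction mentioned in the introduction.

\begin{prop}\label{prop: two}
Let $S$ be a normal integral scheme, projective and flat over $\OO_K$, and let $C\to S$ be a smooth proper family of curves of genus at least $2$. If the generic fiber has an involution with exactly two geometric fixed points, then the family is isotrivial over $S_K$.
\end{prop}

\begin{proof}
The automorphism scheme of $C\to S$ is finite and unramified, and $S$ is normal. So the involution extends to an involution $\sigma$ that is nontrivial on every fiber. Its fixed scheme is a relative Cartier divisor of degree $2$.

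Suppose that the family is not isotrivial over $S_K$. The image of $S$ in $M_g$ is then proper and flat over $\Z$ of positive relative dimension. So there is a smooth projective curve $B$ over $\overline{\mathbb F}_2$, mapping to $S$, over which the family is non-isotrivial. In characteristic $2$ an involution acts trivially on the tangent line at a fixed point, so every fixed point has multiplicity at least $2$. After a finite base change of $B$, the fixed divisor is therefore $2x$ for a section $x$.

Let $I$ be the ideal of $x$. Then $\sigma-1$ induces an isomorphism of line bundles $I/I^2\to I^2/I^3$ on $B$. Hence $I/I^2$ has degree $0$. But a section of a non-isotrivial smooth family of curves of genus at least $2$ has negative self-intersection in every characteristic \cite{Szp}. This is a contradiction.
\end{proof}

The fibers of the genus $6$ family of \cite{Kod} and of the genus $4$ family of \cite{GH} are double covers branched at two points. By the proof of Proposition \ref{prop: two}, no model of either family over a projective base has only smooth fibers in characteristic $2$. The same applies to the double covers branched at the marked points of the two-pointed families in Corollary \ref{main cor}.

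\end{document}
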